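\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Finite-time extinction via time change\\ in the Brownian Fleming--Viot particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Fleming--Viot system, $N$ Brownian particles move in a domain, and a particle that hits the boundary is reset at the position of another one, chosen uniformly. The non-extinction conjecture, which goes back to Burdzy, Ho{\l}yst and March, states that resets never accumulate in finite time. It is known for two particles, and for any number of particles under conditions on the boundary. Here, we disprove it for every $N\ge3$ and in every dimension $d\ge2$. We construct a bounded domain, independent of $N$ and smooth away from one point, in which resets accumulate in finite time almost surely, from every initial configuration. A time change turns the question into one about the direction in which a regular system moves across a sequence of asymmetric killing barriers. We determine this direction by comparing two escape exponents, with a gap that opens as soon as there are three particles.
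\end{abstract}

\section{Introduction}

\subsection{Background}

This work concerns the lifetime of a system of diffusing particles with absorption and reset. Let $D\subset\R^d$ be a bounded domain and let $N\ge2$. In the \emph{Fleming--Viot system} $X=(X^1,\dots,X^N)$, the particles perform independent Brownian motions in $D$. When one of them hits $\partial D$, it jumps to the position of one of the other $N-1$ particles, chosen uniformly, and the motion resumes. We call this jump a \emph{reset}. The system is defined up to the time
\[
T_\infty=\lim_{j\to\infty}T_j ,
\]
where $T_1<T_2<\cdots$ are the reset times. The event $\{T_\infty<\infty\}$ is called \emph{extinction}, or \emph{blowup}.

The model was introduced by Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM}. Its empirical measure approximates the law of Brownian motion conditioned to stay in $D$, and it has become a standard method for sampling conditioned and quasi-stationary distributions. General approximation theorems take the absence of blowup as a hypothesis \cite{Vi}.

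\subsection{Motivation}

Theorem 1.1 of \cite{BHM} asserts that $T_\infty=\infty$ almost surely, for every domain and every $N$. Bieniek, Burdzy and Finch \cite{BBF} reported that its proof cannot be repaired, and the statement became an open problem \cite{Bu}. It has been proved for smooth domains \cite{Lo,Vi}, for Lipschitz domains whose Lipschitz constant is below a threshold depending on $N$ and $d$ \cite{BBF}, and under an integrability condition on the Martin kernel \cite{GK}. Kwa\'snicki \cite{Kw} removed all conditions on the boundary when $N=2$. His theorem covers symmetric Hunt processes with a finite reference measure, and rests on an explicit invariant measure. In the other direction, Bieniek, Burdzy and Pal \cite{BBP} obtained extinction after adding a singular drift that pushes the particles toward the boundary.

To our knowledge, the original question, for three or more driftless Brownian particles, has remained open. We answer it in the negative. The resets themselves can create the drift needed for extinction.

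\subsection{Approach}

In describing blowup through a time change, we follow Taillefumier and Whitman \cite{TW}, who study blowups in a mean-field model of neurons with absorption and reset. Dou and Zhou \cite{DZ} developed a closely related method. In \cite{TW}, the quantity that diverges at a blowup multiplies the generator of the diffusion. It can thus be absorbed in a time change $\sigma=\Phi(t)$, after which the dynamics is regular and open to renewal arguments. A blowup is then a stalling of the inverse time change $\Psi=\Phi^{-1}$, and its outcome is computed from a simpler dynamics that runs while the original time is frozen.

Two steps of our proof resemble this approach. First, we arrange that at distance $r$ from the origin, the factor $r^{-2}$ multiplies both the diffusion, measured in units of $r$, and the killing. Absorbing this factor in the clock, as in Lamperti's transformation \cite{La}, gives a regular system moving across a sequence of barriers. The function $\Psi$ stays bounded if this system moves steadily inward. Second, where the killing is strong and varies smoothly, many resets occur in a negligible amount of original time. We compute their outcome from the dynamics in which the motion is frozen and only the resets run. Unlike in \cite{TW}, our clock is random and does not remove the interaction.

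The inward motion comes from a ratchet effect, a notion familiar from the physics of Brownian motors \cite{Re}. Each barrier has a \emph{cliff} on its outer side, where the killing rate jumps to a height of about $\epsilon^{-2}$, and a \emph{slope} on its inner side, where the rate decays like an inverse square. The particles cross a cliff at rate at least about $\epsilon^{\alpha_-}$ and climb a slope at rate at most about $\epsilon^{\alpha_+}$. The main new point is that for $N\ge3$ one can take
\[
\alpha_-<\alpha_+<2N-3 .
\]

\subsection{Results}

We write $\PP_x$ for the law of the system started from $x\in D^N$.

\begin{theorem}\label{th:main}
Let $d\ge2$. There are pairwise disjoint closed balls $B_1,B_2,\dots$ in the punctured unit ball of $\R^d$, accumulating only at the origin, such that the bounded connected open set
\[
D=\{x\in\R^d:\ 0<|x|<1\}\setminus\bigcup_{j\ge1}B_j
\]
has the following property. For every $N\ge3$, there is a constant $C$ such that the Fleming--Viot system with $N$ particles in $D$ satisfies
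\[
\PP_x[T_\infty>t]\le Ce^{-t/C}\qquad\text{for all }x\in D^N\text{ and }t\ge0 .
\]
In particular, $T_\infty<\infty$ almost surely from every initial configuration.
\end{theorem}

The ranges of $N$ and $d$ are optimal. There is no extinction for $N=2$ by \cite{Kw}, and a bounded domain of the line is an interval, to which the results for smooth domains apply. Hence non-extinction holds in all bounded domains of $\R^d$ if and only if $N=2$ or $d=1$. The boundary of $D$ is smooth except at the origin, and the results for smooth domains show that some singular point is necessary. Our construction does not decide the question within the class of Lipschitz domains, or of simply connected planar domains.

\subsection{Methodology}

The proof has four steps. First, we replace the boundary by a radial killing rate, and we cut the evolution into epochs, each run on its own clock. Second, we build two homogeneous functions that yield the exponents $\alpha_\pm$. Third, a renewal argument shows that each epoch halves the distance to the origin, except with a summable probability. Fourth, we simulate the killing rate with small holes and show that the cascade of epochs eventually starts. That small holes act as a killing rate is classical \cite{RT,PV,CM}. We include a proof of the version that we need.

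\subsection{Structure}

Section \ref{sec:model} defines the ratchet and the time change. Section \ref{sec:exp} establishes the escape exponents. Section \ref{sec:renewal} analyzes one epoch of the time-changed dynamics. Section \ref{sec:hard} constructs $D$ and proves Theorem \ref{th:main}. Appendix \ref{app} treats the limit of small holes.

\section{The ratchet dynamics and its time change}\label{sec:model}

In this section, we introduce a version of the particle system in which resets are triggered by a killing rate. We then define the time change and reduce blowup to a statement about a sequence of regular systems.

Throughout, $N\ge3$ and $d\ge2$. Positive constants $c,C$ may change from line to line and depend only on $N$ and $d$, unless stated otherwise. Constants $c_d,C_d$ depend only on $d$. For a configuration $x$, let $x^{i\to j}$ be obtained by replacing $x_i$ with $x_j$, and set
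\[
J_iF(x)=\frac1{N-1}\sum_{j\ne i}F(x^{i\to j}) .
\]

\subsection{Soft killing}

For $k\ge1$, let
\[
r_k=2^{1-k},\qquad \ell_k=\log(k+2),\qquad \epsilon_k=e^{-\ell_k^2},\qquad K_k=\ell_k^{14},\qquad \tau_k=\ell_k^{3}/K_k .
\]
\emph{Shell $k$} is the set $\{r_{k+1}<|x|\le r_k\}$.

\begin{definition}
Set $V(x)=0$ for $|x|>1$ and
\[
V(x)=\frac1{r_k^2}\left(K_k+\frac{\ell_k}{(1+\epsilon_k-|x|/r_k)^2}\right)\qquad\text{for $x$ in shell $k$.}
\]
In the \emph{soft system}, $N$ particles perform independent Brownian motions in $\R^d\setminus\{0\}$, and particle $i$ is reset at rate $V(X^i)$ to the position of a uniformly chosen other particle.
\end{definition}

The second term in $V$ creates the cliffs and the slopes. The first term keeps the particles close to one another. Note that $V$ does not depend on $N$.

\subsection{Epochs and time change}

The next definition applies to the soft system and to the Fleming--Viot system in the domain of Section \ref{sec:hard}. It refers to \emph{clear} points. In the soft system all points are clear, whereas in Section \ref{sec:hard} this will exclude the points that are very close to a hole. A configuration is clear if all its particles are. Let
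\[
G_k=\{x:\ 0.7\le|x_i|/r_k\le0.8\text{ for all }i\},\qquad S_k=\epsilon_k^{-\beta},
\]
where the exponent $\beta=\beta(N)>0$ is fixed at the end of Section \ref{sec:exp}.

\begin{definition}\label{def:epoch}
Suppose that the system is in a clear configuration of $G_k$ at time $t_k$, and set $Y^i_\sigma=|X^i_{t_k+r_k^2\sigma}|/r_k$. \emph{Epoch $k$ succeeds} if there is a positive multiple $\sigma\le S_k+1$ of $\tau_k$ such that $t_k+r_k^2\sigma<T_\infty$ and:
\begin{enumerate}
\item[(a)] on $[0,\sigma]$, all the $Y^i$ stay in a compact subset of $(1/3,1)$;
\item[(b)] $Y_\sigma\in(0.35,0.4)^N$, and the configuration $X_{t_k+r_k^2\sigma}$ is clear.
\end{enumerate}
In that case, let $\sigma_k$ be the first such $\sigma$. At time $t_{k+1}=t_k+r_k^2\sigma_k$, the configuration is clear and lies in $G_{k+1}$, and epoch $k+1$ begins.
\end{definition}

The time change $\Phi$ is the continuous function that vanishes at the start of the first epoch and has slope $r_k^{-2}$ on $[t_k,t_{k+1}]$. Epoch $k$ lasts $\sigma_k$ units of the new time. If all epochs succeed, the new time runs forever, because $\sum\tau_k=\infty$. The original time $\Psi=\Phi^{-1}$, however, stalls.

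\begin{proposition}\label{prop:criterion}
Start epoch $k$ at time $0$. Almost surely on the event that this epoch and all the following ones succeed,
\[
T_\infty=\Psi(\infty)=\sum_{j\ge k}r_j^2\sigma_j\le t_*:=\sum_{j\ge1}r_j^2(S_j+1)<\infty .
\]
\end{proposition}

\begin{proof}
The last series converges because $r_j^2=4^{1-j}$ and $\log S_j=\beta\log^2(j+2)$. We have $t_j<T_\infty$, $t_j\uparrow\Psi(\infty)$ and $|X^1_{t_j}|\le r_j$. If $T_\infty>\Psi(\infty)$, particle $1$ follows a single Brownian path just before time $\Psi(\infty)$, and this path hits the origin. This has probability zero since $d\ge2$.
\end{proof}

\subsection{The time-changed dynamics}\label{sec:Y}

Fix $k$ and drop the index from $\ell,\epsilon,K,\tau,S$. Set $\ell'=\ell_{k+1}$, $\epsilon'=\epsilon_{k+1}/2$ and $K'=4K_{k+1}$. Until one of them leaves $(1/4,1)$, the rescaled radii of the soft system have the law of the Markov process $Y$ on $\R^N$ with generator
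\[
\mathcal LF(y)=\sum_{i=1}^N\Big[\tfrac12\partial_i^2F+b(y_i)\,\partial_iF+v(y_i)\,(J_iF-F)\Big],
\]
where $b(y)=(d-1)/(2\max(y,1/4))$ and
\[
v(y)=\begin{cases}
K+\ell\,(1+\epsilon-y)^{-2}, & 1/2<y\le1,\\
K'+\ell'\,(1/2+\epsilon'-y)^{-2}, & 1/4<y\le1/2,\\
K, & \text{otherwise.}
\end{cases}
\]
Let $w=\ell^{-6}$ and $U=[1/2-w,1/2]\cup[1-w,1]$. For large $k$, we have
\begin{equation}\label{eq:basic}
0\le b\le2d,\qquad \epsilon/3\le\epsilon'\le\epsilon,\qquad K\le v\le10\,\ell/\epsilon^2,\qquad v\le5K\ \text{ outside }U .
\end{equation}
In particular, $Y$ has bounded rates and does not blow up.

We realize $Y$ from independent Brownian motions $W^i$ and Poisson processes $\Pi^i$. An atom $(\sigma,z,j)$ of $\Pi^i$ has a time $\sigma>0$, a height $z>0$ and a target $j\ne i$. The intensity is $\dd\sigma\,\dd z$ and the targets are uniform. At such an atom, particle $i$ jumps onto particle $j$ if $z\le v(Y^i_{\sigma-})$. Between its jumps, $\dd Y^i=b(Y^i)\,\dd\sigma+\dd W^i$. We call an atom \emph{low} if $z\le5K$. Outside $U$, only low atoms cause jumps.

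\section{Escape exponents}\label{sec:exp}

In this section, we construct two homogeneous functions. The first controls the ascent of a slope and exists for every exponent below $2N-3$. The second controls the approach to a cliff and exists for some exponent below $2N-3$. Only the second requires $N\ge3$.

\subsection{Frozen-time dynamics on a slope}

Consider particles on $(0,\infty)$ with killing rate $\lambda z^{-2}$. Their generator is $\frac12\Delta+\lambda\mathcal R$, where
\[
\mathcal RF(z)=\sum_iz_i^{-2}\big(J_iF(z)-F(z)\big).
\]
If the clock is sped up by the factor $\lambda$ and $\lambda\to\infty$, the motion freezes and only $\mathcal R$ remains. Under $\mathcal R$, all particles end up at the initial position of one of them. We use the law of this outcome as a corrector. Fixation probabilities play a similar role in the limit theorems of \cite{CL,JLR}.

We will use the following identity, valid for all real $v_i$ and $f_i$:
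\begin{equation}\label{eq:cov}
\sum_i\sum_{j\ne i}v_i(f_j-f_i)=-\sum_{i<j}(v_i-v_j)(f_i-f_j).
\end{equation}

\begin{proposition}\label{prop:g}
Let $0<\alpha<2N-3$. There are a smooth function $g$ on $(0,\infty)^N$ and constants $c,C,\lambda_0$, depending on $N$ and $\alpha$, such that with $m=\min_iz_i$,
\[
c\,m^{-\alpha}\le g\le Cm^{-\alpha},\qquad|\nabla g|\le Cm^{-\alpha-1},\qquad
\tfrac12\Delta g+\lambda\mathcal Rg\le-c\,m^{-\alpha-2}\quad\text{for }\lambda\ge\lambda_0 .
\]
\end{proposition}

\begin{proof}
We $(i)$ define an $\mathcal R$-harmonic function, $(ii)$ compute its Laplacian on the diagonal, and $(iii)$ perturb it.

$(i)$ Give particle $i$ the type $i$. Let each particle of type $l$ adopt the type of a uniformly chosen other particle at rate $z_l^{-2}$. This finite chain is absorbed when one type remains. Let $\pi_l(z)$ be the probability that this type is $l$, and set
\[
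g_0(z)=\sum_l\pi_l(z)\,z_l^{-\alpha}.
\]
Then $g_0(z)$ is the expectation of the power $-\alpha$ of the final common position under $\mathcal R$. Hence $\mathcal Rg_0=0$ by the Markov property. Also, $g_0$ is homogeneous of degree $-\alpha$.

An absorption probability of a finite chain is a ratio of two sums, over spanning forests, of products of transition rates \cite[Ch.~6, \S3]{FW}. Thus $\pi_l$ is a ratio of polynomials in $z_1^{-2},\dots,z_N^{-2}$ with nonnegative coefficients. Such a polynomial $P$ satisfies $|z_i\partial_iP|+|z_i^2\partial_i^2P|\le CP$. Therefore $|z_i\partial_i\pi_l|+|z_i^2\partial_i^2\pi_l|\le C$, and
\begin{equation}\label{eq:g0}
0\le g_0\le m^{-\alpha},\qquad|\nabla g_0|\le Cm^{-\alpha-1},\qquad|\Delta g_0|\le Cm^{-\alpha-2}.
\end{equation}

$(ii)$ Suppose that all coordinates but $z_l$ equal $1$, and put $q=z_l^{-2}$. The number of particles of type $l$ steps down and up at rates whose ratio is $q$. By the gambler's ruin formula, $\pi_l=(1+q+\dots+q^{N-1})^{-1}$. At the point $(1,\dots,1)$, this gives $\pi_l=1/N$ and $\partial_l\pi_l=(N-1)/N$. Since $\sum_l\pi_l=1$, we also have $\sum_l\Delta\pi_l=0$. Hence
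\[
\Delta g_0(1,\dots,1)=\alpha(\alpha+1)-2\alpha(N-1)=\alpha\,(\alpha-2N+3)<0 .
\]

$(iii)$ Let $g=g_0+\eta\sum_iz_i^{-\alpha}$, with $\eta>0$ so small that $\Delta g(1,\dots,1)<0$. The bounds on $g$ and $\nabla g$ follow from \eqref{eq:g0}. By \eqref{eq:cov},
\[
\mathcal Rg=-\frac{\eta}{N-1}\sum_{i<j}(z_i^{-2}-z_j^{-2})(z_i^{-\alpha}-z_j^{-\alpha})\le0 .
\]
By continuity and homogeneity, there is $\delta>0$ such that $\Delta g\le-c\,m^{-\alpha-2}$ when $\max_iz_i\le(1+\delta)m$. At all other points, the pair of extreme coordinates gives $\mathcal Rg\le-c\,m^{-\alpha-2}$, while $|\Delta g|\le Cm^{-\alpha-2}$. It remains to take $\lambda_0$ large.
\end{proof}

\subsection{Collective approach to a cliff}

Seen from a distance, a cliff acts as an absorbing wall. The natural state space is then the punctured orthant $Q=[0,\infty)^N\setminus\{0\}$, with a reset of particle $i$ on the face $\{x_i=0\}$.

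\begin{proposition}\label{prop:h}
There are an exponent $\alpha_-\in(0,2N-3)$ and a smooth function $h>0$ on $Q$, homogeneous of degree $-\alpha_-$, such that
\[
\Delta h>0\ \text{ on }Q,\qquad\text{and}\qquad J_ih>h,\quad\partial_i^2h<0\ \text{ on }Q\cap\{x_i=0\}\text{ for every }i.
\]
\end{proposition}

\begin{proof}
Let $n=N-1$ and let $e_p$ be the elementary symmetric polynomial of degree $p$, with $e_0=1$. For $a,\alpha>0$, set
\[
h=\sum_{p=0}^na^{n-p}h_p,\qquad h_p(x)=e_p(x)\,|x|^{-\alpha-p}.
\]
By homogeneity, the claims are strict inequalities on compact subsets of the unit sphere. They persist when $\alpha$ is slightly decreased. It is therefore enough to prove them for $\alpha=2N-3$ and one value of $a$.

$(i)$ \emph{Derivatives.} The polynomial $e_p$ is affine in each variable, hence harmonic. Thus
\[
\Delta h_p=(\alpha+p)(\alpha-p-N+2)\,h_p/|x|^2=(\alpha+p)(n-p)\,h_p/|x|^2\ge0 .
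\]
On $\{x_i=0\}$, we have $\partial_i^2h_p=-(\alpha+p)h_p/|x|^2\le0$. Both inequalities are strict for $p=0$.

$(ii)$ \emph{Reset of the leading term.} By symmetry and homogeneity, take $i=N$ and $x=(x',0)$ with $|x'|=1$. Then $h_p(x)=e_p(x')$, and for $p\ge1$,
\begin{equation}\label{eq:Jh}
J_Nh_p(x)=\frac1n\sum_{j=1}^n\frac{e_p(x')+x_je_{p-1}(x')}{(1+x_j^2)^{(\alpha+p)/2}} .
\end{equation}
We claim that
\begin{equation}\label{eq:theta}
J_Nh_n(x)\ge\theta\,h_n(x),\qquad\theta=N\,(1+1/n)^{-(3n-1)/2}.
\end{equation}
This is trivial if a coordinate of $x'$ vanishes. Otherwise, as $\alpha+n=3n-1$,
\[
\frac{J_Nh_n(x)}{h_n(x)}=\frac1n\sum_{j=1}^n\Big(1+\sum_{l=1}^n\frac{x_j}{x_l}\Big)(1+x_j^2)^{-(3n-1)/2}.
\]
We bound this average from below by the geometric mean of its terms. The same inequality of means gives
\[
\prod_{j=1}^n\Big(1+\sum_{l=1}^n\frac{x_j}{x_l}\Big)\ge\prod_{j=1}^nN\Big(\frac{x_j^n}{x_1\cdots x_n}\Big)^{1/N}=N^n,\qquad
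\prod_{j=1}^n(1+x_j^2)\le(1+1/n)^n ,
\]
and \eqref{eq:theta} follows. Moreover, $\theta>1$. Indeed, $\theta^2=32/27$ for $N=3$, $\theta=81/64$ for $N=4$, and $\theta\ge5e^{-3/2}>1$ for $N\ge5$.

$(iii)$ \emph{Reset of the sum.} Since $\sum_jx_j\ge1$, formula \eqref{eq:Jh} gives $J_Nh_p\ge c_0h_{p-1}$ for $1\le p\le n$, with $c_0=2^{-(3n-1)/2}/n$. Hence
\[
J_Nh\ge\theta^{-1/2}J_Nh_n+(1-\theta^{-1/2})\sum_{p=1}^na^{n-p}J_Nh_p
\ge\theta^{1/2}h_n+(1-\theta^{-1/2})\frac{c_0}a\sum_{p=0}^{n-1}a^{n-p}h_p .
\]
For small $a$, the right-hand side is at least $\theta^{1/2}h>h$.
\end{proof}

For $N=2$, the constant in \eqref{eq:theta} is exactly $1$. The argument then yields no gap between the exponents, in agreement with \cite{Kw}.

We now fix $\beta$ and $\alpha_+$ such that
\[
\alpha_-<\beta<\alpha_+<2N-3,
\]
and we let $g$ be the function of Proposition \ref{prop:g} for $\alpha=\alpha_+$.

\section{Renewal analysis of the time-changed dynamics}\label{sec:renewal}

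In this section, we show that an epoch of the soft system succeeds with high probability. We first check that the particles travel together. We then estimate the probabilities of climbing a slope and of crossing a cliff, and we combine the estimates over repeated attempts. Until the last subsection, all statements concern the process $Y$ of Section \ref{sec:Y}. They hold for $k$ larger than a threshold depending on $N$ and $d$.

\subsection{Cohesion of the particles}

\begin{proposition}\label{prop:gather}
For every $\gamma\in(0,1]$, there is $p(\gamma)>0$ such that the following holds for large $k$, with $s=\gamma K^{-1/2}$. If a particle starts from a point $y$ at distance at least $s$ from $U$, then with probability at least $p(\gamma)$, all particles are in $(y-s/2,y+s/2)$ at time $1/K$.
\end{proposition}

\begin{proof}
Let $i$ be that particle. Consider the event that, during $[0,1/K]$, every $W^j$ has oscillation at most $s/8$, the process $\Pi^i$ has no low atom, and every other $\Pi^j$ has exactly one low atom, with height at most $K$ and target $i$. By scaling, its probability is positive and independent of $k$.

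On this event, a particle moves by at most $s/8+2d/K<s/5$ between two of its jumps. So particle $i$ avoids $U$ and never jumps. Since $v\ge K$, the low atom of $\Pi^j$ places particle $j$ on particle $i$, wherever it was before. From then on, particle $j$ stays within $2s/5$ of $y$ and does not jump again.
\end{proof}

Let $I_\sigma=[\min_iY^i_\sigma,\max_iY^i_\sigma]$ and let $\diam Y_\sigma$ be its length. A jump never enlarges $I_\sigma$.

\begin{proposition}\label{prop:tight}
Let $Y_0\in[0.7,0.8]^N$. There is an event $\mathcal E$ with $\PP[\mathcal E^c]\le e^{-c\ell^3}$ on which, for all $0\le\sigma\le\sigma'\le S+1$:
\begin{enumerate}
\item[(a)] if $\sigma'-\sigma\le2\tau$, then $I_{\sigma'}\subset I_\sigma+[-C/\ell,C/\ell]$;
\item[(b)] $\diam Y_\sigma<1/4$, and $\diam Y_\sigma\le C/\ell$ if $\sigma\ge\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $e^{O(\ell^2)}$ integers $j$ with $0\le j\tau\le S+1$. We may thus discard, for each of them, an event of probability at most $Ce^{-c\ell^3}$.

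$(i)$ Let $\omega=\ell^{-4}$, so that $\omega^2/\tau=K\tau=\ell^3$. By Gaussian and Poisson tail bounds, we may assume that in each window $[j\tau,(j+3)\tau]$, every $W^i$ has oscillation at most $\omega/2$ and there are at most $30N\ell^3$ low atoms. Within a window, a particle then moves by at most $\omega$ between two of its jumps.

An interval $[\sigma,\sigma']$ as in (a) lies in one window. Cut it at the times of the low atoms. Between two cuts, only particles in $U$ can jump. A particle that lands at distance more than $\omega$ from $U$ therefore does not jump again before the next cut. So there are at most $N$ such landings between two cuts, and we cut at their times too. This gives $O(\ell^3)$ pieces.

During one piece, each particle is either within $\omega$ of its position at the start of the piece, or within $2\omega$ of $U$. The running maximum of all the particles since time $\sigma$ is continuous. During one piece, it can thus increase by at most $\omega$ plus the measure of the $2\omega$-neighborhood of $U$, that is, by at most $9\omega+2w$. Its total increase is $O(\ell^3\omega)=O(1/\ell)$. The same holds for the minimum, which proves (a).

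$(ii)$ Suppose that $3w<\diam Y<1/4$ at some time. The particles cannot all be within $K^{-1/2}$ of $U$, since they would be near the same component of $U$ and we would have $\diam Y\le3w$. By Proposition \ref{prop:gather}, the diameter is at most $3w$ after a further time $1/K$, with probability at least $p(1)$. Hence the probability that $3w<\diam Y<1/4$ throughout $[j\tau,(j+1)\tau]$ is at most $(1-p(1))^{\lfloor\ell^3\rfloor}$. We discard these events.

By (a), $\diam Y<1/4$ on $[0,\tau]$, so $\diam Y\le3w$ at some time in $[0,\tau]$. By (a) again, $\diam Y\le C/\ell<1/4$ on $[\tau,2\tau]$, so $\diam Y\le3w$ at some time in $[\tau,2\tau]$. Induction gives (b).
\end{proof}

\subsection{Escape estimates}

\begin{proposition}\label{prop:slope}
Let $(y_-,y_+)$ be either $(1/2,1)$ or $(3/8,1/2)$. Start all particles in $(y_-,y_+-m_0]$ with $m_0>0$, and let $\vartheta$ be the first time one of them reaches $y_-$ or $y_+$. Then
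\[
\EE[\vartheta]\le C,\qquad\PP\big[\max_iY^i_\vartheta=y_+\big]\le C\epsilon^{\alpha_+}\big(m_0^{-\alpha_+}+K^N\big).
\]
\end{proposition}

\begin{proof}
Let $F(y)=\sum_ie^{-(4d+2)y_i}$. On $(y_-,y_+)$, the rate $v$ is increasing and the exponential is decreasing. By \eqref{eq:cov}, the jump part of $\mathcal LF$ is nonnegative. The remaining part is at least $c$, because $b\le2d$. As $F$ is bounded, $\EE[\vartheta]\le C$.

On the same interval, $v(y)=\tilde K+\tilde\ell z^{-2}$ with $z=y_++\tilde\epsilon-y$, where $(\tilde K,\tilde\ell,\tilde\epsilon)$ is $(K,\ell,\epsilon)$ or $(K',\ell',\epsilon')$. Evaluate $g$ in the variables $z_i$, and let $m=\min_iz_i$. A jump does not decrease $m$, so $J_ig\le Cm^{-\alpha_+}$. For large $k$, we have $\tilde\ell\ge\lambda_0$, and Proposition \ref{prop:g} gives
\[
\mathcal Lg\le-c\,m^{-\alpha_+-2}+Cm^{-\alpha_+-1}+CKm^{-\alpha_+}\le CK^{1+\alpha_+/2}\le CK^N .
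\]
The second inequality holds because the middle expression is negative when $m$ is below a small multiple of $K^{-1/2}$. Thus the expectation of $g$ at time $\vartheta$ is at most $C(m_0^{-\alpha_+}+K^N)$. If a particle is at $y_+$, then $g\ge c\,\epsilon^{-\alpha_+}$. Markov's inequality concludes the proof.
\end{proof}

Let $\zeta$ be the first time a particle is outside $(3/8,1)$.

\begin{proposition}\label{prop:cliff}
There is $\gamma\in(0,1]$ such that, with $s=\gamma K^{-1/2}$, if all particles start in $(3/8,1/2+2s]$, then
\[
\PP[\zeta\le C]\ge\epsilon^{\alpha_-}e^{-C\ell}.
\]
\end{proposition}

\begin{proof}
We let the particles $(i)$ approach the cliff, $(ii)$ cross it, and $(iii)$ descend the next slope. Write $\alpha=\alpha_-$.

$(i)$ Define the $C^1$, piecewise smooth function
\[
\psi(y)=\epsilon'+y-\tfrac12\quad\text{for }y\ge\tfrac12,\qquad\psi(y)=\frac{\epsilon'^2}{1/2+\epsilon'-y}\quad\text{for }y\le\tfrac12 .
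\]
On $(1/4,1/2)$, it satisfies
\begin{equation}\label{eq:psi}
0<\psi\le\epsilon',\qquad0<\psi'\le1,\qquad|\tfrac12\psi''+b\psi'|\le C\epsilon'v .
\end{equation}
By Proposition \ref{prop:h}, compactness and homogeneity, there is $c>0$ such that for every large constant $M\ge2$,
\begin{equation}\label{eq:face}
\partial_i^2h\le0\quad\text{and}\quad J_ih-h\ge c|x|^{-\alpha}\qquad\text{whenever }x_i\le|x|/M .
\end{equation}
Let $\bar h=\sup\{h(x):|x|\ge M\epsilon'/2\}\le C\epsilon^{-\alpha}$. Set $x_i=\psi(y_i)$ and $F(y)=\min(h(x),\bar h)$. For a small constant $\gamma_1$, we estimate $\mathcal LF$ in the region
\[
\mathcal O=\big\{y:\ M\epsilon'<|x|<\gamma_1K^{-1/2},\ \min_iy_i>3/8\big\},
\]
where $F=h$.

If $y_i\le1/2$, then $x_i\le|x|/M$. A jump of particle $i$ reduces $|x|$ by at most a factor $2$, so it is not affected by the truncation. By \eqref{eq:psi} and \eqref{eq:face}, the $i$-th term of $\mathcal LF$ is at least
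\[
\tfrac12\psi'(y_i)^2\,\partial_i^2h+v(y_i)\big(c|x|^{-\alpha}-C\epsilon'|x|^{-\alpha-1}\big)\ge\tfrac12\partial_i^2h,
\]
provided that $M$ is large. If $y_i>1/2$, then $v(y_i)\le5K$. Using only $J_iF\ge0$, we find that the $i$-th term is at least $\frac12\partial_i^2h-C|x|^{-\alpha-1}-5Kh$. Since $\Delta h\ge c|x|^{-\alpha-2}$, we obtain for small $\gamma_1$
\[
\mathcal LF\ge c|x|^{-\alpha-2}-C|x|^{-\alpha-1}-CK|x|^{-\alpha}\ge KF\qquad\text{in }\mathcal O .
\]
So $e^{-K\sigma}F(Y_\sigma)$ is a bounded submartingale until $Y$ leaves $\mathcal O$.

Initially, $|x|\le3\sqrt Ns$. Choose $\gamma$ so small that the initial value $h_*$ of $h$ is at least four times the supremum of $h$ over $\{|x|\ge\gamma_1K^{-1/2}\}$. Let $q$ be the probability that, by time $1$, a particle reaches $3/8$ or $|x|\le M\epsilon'$. If $Y_0\notin\mathcal O$, then $q=1$. Otherwise, stopping at time $1$ or at the exit from $\mathcal O$ gives
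\[
h_*\le q\bar h+h_*/4+e^{-K}\bar h .
\]
For large $k$, we have $h_*\ge1$ and $e^{-K}\bar h\le1/4$. Hence $q\ge1/(2\bar h)\ge c\,\epsilon^\alpha$.

$(ii)$ When $|x|\le M\epsilon'$, all particles are below $1/2+M\epsilon$. Let $M'$ be a large constant. With probability at least $c\,e^{-10N\ell}$, during the next $\epsilon^2$ units of time, there is no atom of height at most $10\ell/\epsilon^2$ and each $W^i$ has increment at most $-(M+M'+1)\epsilon$. By \eqref{eq:basic}, no jump occurs, and all particles end below $1/2-M'\epsilon$.

$(iii)$ If $\zeta$ has not yet occurred, apply Proposition \ref{prop:slope} on $(3/8,1/2)$ with $m_0=M'\epsilon$. The probability of an exit at $1/2$ is at most $C(M')^{-\alpha_+}+C\epsilon^{\alpha_+}K^N$, which is below $1/4$ for large $M'$ and $k$. Since $\EE[\vartheta]\le C$, a particle reaches $3/8$ within a bounded time with probability at least $1/2$. The strong Markov property combines the three steps.
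\end{proof}

\subsection{Success of an epoch}

\begin{theorem}\label{th:epoch}
For large $k$ and every initial configuration in $G_k$, epoch $k$ of the soft system succeeds with probability at least $1-e^{-c\ell_k^2}$.
\end{theorem}

\begin{proof}
We show that, with high probability, $(i)$ $\zeta\le S$ and $(ii)$ the exit does not occur at $1$. We then $(iii)$ verify Definition \ref{def:epoch}.

$(i)$ Let $\zeta'$ be the minimum of $\zeta$ and of the first time $\diam Y\ge1/4$. We claim that, from every configuration,
\begin{equation}\label{eq:attempt}
\PP[\zeta'\le C]\ge\epsilon^{\alpha_-}e^{-C\ell}.
\end{equation}
We may assume that $\zeta'>0$. Take $s$ as in Proposition \ref{prop:cliff}. There are three cases.
\begin{itemize}
\item If $\max_iY^i\le1/2+2s$, then \eqref{eq:attempt} follows from Proposition \ref{prop:cliff}.
\item If $\min_iY^i>1/2+s$, Proposition \ref{prop:slope} shows that with probability at least $1/2$, a particle reaches $1$ or $1/2+s$ within a bounded time. If it reaches $1$, then $\zeta'$ has occurred. If it reaches $1/2+s$, Proposition \ref{prop:gather} leads to the first case with probability at least $p(\gamma)$.
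\item Otherwise, the largest coordinate lies in $(1/2+2s,0.8)$. Proposition \ref{prop:gather}, applied to that particle, leads to the second case with probability at least $p(\gamma)$.
\end{itemize}
This proves \eqref{eq:attempt}. Repeating the attempt $\lfloor S/C\rfloor$ times and using $\beta>\alpha_-$, we get $\PP[\zeta'>S]\le\exp(-e^{c\ell^2})$. On the event $\mathcal E$ of Proposition \ref{prop:tight}, $\zeta'\le S$ implies $\zeta\le S$.

$(ii)$ Set $\eta_0=0$. Let $\vartheta_j$ be the first time from $\eta_j$ on at which a particle is outside $(1/2,1)$. Let $\eta_{j+1}$ be the first time from $\vartheta_j$ on at which $\max_iY^i=0.9$. By Proposition \ref{prop:slope}, for each $j$, the probability that $\eta_j<\infty$ and that a particle is at $1$ at time $\vartheta_j$ is at most $C\epsilon^{\alpha_+}K^N$.

On $\mathcal E$, if $\vartheta_j\le S$ and no particle is then at $1$, all particles are below $3/4$. In that case, level $1$ is not reached between $\vartheta_j$ and $\eta_{j+1}$, and $\eta_{j+1}\ge\vartheta_j+\tau$. Since $\beta<\alpha_+$, it follows that
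\[
\PP\big[\mathcal E,\ \text{a particle reaches $1$ by time }S\big]\le C(S/\tau+1)\,\epsilon^{\alpha_+}K^N\le e^{-c\ell^2}.
\]

$(iii)$ Outside an event of probability at most $e^{-c\ell^2}$, the event $\mathcal E$ holds, $\zeta\le S$, and a particle is at $3/8$ at time $\zeta$. Proposition \ref{prop:tight} then shows that $\zeta\ge\tau$ and that all particles stay within $C/\ell$ of $3/8$ during $[\zeta,\zeta+\tau]$. This interval contains a multiple of $\tau$, at which the conditions of Definition \ref{def:epoch} are met.
\end{proof}

\section{Blowup in a perforated domain}\label{sec:hard}

In this section, we replace the rate $V$ by holes. We take them small enough for Theorem \ref{th:epoch} to carry over, which gives blowup with positive probability. We then show that blowup is certain from every configuration.

\subsection{Construction of the domain}\label{sec:domain}

Let $\Sigma_k=\{|x|=3r_k/4\}$, and give each shell $k$ a mesh $\delta_k\in(0,r_k/100)$. Keep the closed cubes of the lattice $\delta_k\mathbb Z^d$ that lie in the interior of shell $k$ and do not meet $\Sigma_k$. For such a cube with center $z$, let $R=\delta_k/3$ and call the open ball $B(z,R)$ a \emph{cell}. Set $\mu=V(z)\delta_k^d/|B(z,R)|$, and define on the cell
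\begin{equation}\label{eq:u}
V_\delta(x)=\mu,\qquad u(x)=\frac{2\mu}d\int_{|x-z|}^R\big(R^dr^{1-d}-r\big)\,\dd r .
\end{equation}
Both functions are set to zero outside the cells. This is a variant of the corrector of \cite{CM}. Away from the centers, $u$ is $C^1$ with locally bounded second derivatives, and $\frac12\Delta u=V_\delta$. Since $d\ge2$, $u$ increases to $+\infty$ toward each center.

\begin{definition}
The \emph{hole} of a cell is the closed ball on which $u\ge1$. The domain $D$ is the punctured open unit ball with all holes removed. A point $x$ of shell $k$ is \emph{clear} if $u(x)\le\delta_k$.
\end{definition}

The holes are disjoint and each shell contains finitely many, so $D$ has the form stated in Theorem \ref{th:main}. Since $\partial D$ has zero volume, Brownian exit times from $D$ have no atoms, and two particles never hit $\partial D$ simultaneously. Let $H_k(x)$ be the probability that a Brownian motion started from $x$ hits $\Sigma_k$ before $\partial D$.

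\begin{proposition}\label{prop:mesh}
The meshes can be chosen so that the following holds for all $k$ above a threshold depending only on $d$.
\begin{enumerate}
\item[(a)] For $3\le N\le k$ and every clear configuration in $G_k$, the probability that epoch $k$ succeeds in $D$ is at least $q_{k,N}-2^{-k}$. Here $q_{k,N}$ is the infimum over $G_k$ of the same probability for the soft system.
\item[(b)] If $3r_k/8\le|x|\le3r_k/4$ and $u(x)=0$, then $H_k(x)\ge\exp(-C_d\ell_k^{16})$.
\item[(c)] Let $m\in\{1,\dots,k\}$ and $t=r_k^2/(mK_k)$. A Brownian motion started in shell $k$ meets a hole by time $t$ with probability at least $c_d/m$. Its position at time $t$ is a nonclear point of shell $k$ with probability at most $1/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k$. We show that each property holds as soon as $\delta_k$ and $\delta_{k+1}$ are below some threshold $\bar\delta_k>0$, whatever the other meshes. One can then take $\delta_k\le\min(\bar\delta_{k-1},\bar\delta_k)$. By compactness, it is enough to consider meshes tending to zero along with converging starting points. We use Proposition \ref{prop:app} for shells $k$ and $k+1$.

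$(i)$ The success of epoch $k$ involves only the holes in these two shells. Apart from clearness, it is defined by finitely many strict inequalities on running extrema and on values at deterministic times. The soft system almost surely does not jump at these times. Property (a) thus follows from Proposition \ref{prop:app}(b) and the portmanteau theorem.

$(ii)$ Consider one particle killed at rate $V$, in the units of Section \ref{sec:Y}. For $y\in[3/8,3/4]$, let $\rho=\max(|y-1/2|,\epsilon)$. The interval $[y-\rho/4,y+\rho/4]$ lies in $(1/3,0.9)$, and $v\le CK/\rho^2$ on it for an absolute constant $C$. Started from $y$, the particle reaches $y+\rho/4$ within time $\rho^2$, without leaving the interval and without being killed, with probability at least $e^{-C_dK}$.

Such a step multiplies $|y-1/2|$ by $3/4$ below $1/2-\epsilon$, and by $5/4$ above $1/2+\epsilon$. In between, it has length $\epsilon/4$. After $O(\log(1/\epsilon))=O(\ell^2)$ steps, the particle is strictly above $3/4$. This has probability at least $\exp(-C_d\ell^{16})$. Proposition \ref{prop:app}(a) gives (b), with a larger $C_d$.

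$(iii)$ The nonclear set has vanishing volume by \eqref{eq:small}, which gives the second claim in (c). It also shows that the position at time $t/2$ is clear with probability tending to one. Since $t\le r_k^2$, the Brownian motion stays in shell $k$ throughout $[t/2,t]$ with probability at least $c_d$. The integral of $V$ along the path over this interval is then at least $1/(2m)$. Proposition \ref{prop:app}(a), applied from time $t/2$, gives the first claim.
\end{proof}

We fix such meshes. The resulting domain $D$ does not depend on $N$.

\subsection{Blowup with positive probability}

Fix $N\ge3$. The series $\sum_k(e^{-c\ell_k^2}+2^{-k})$ converges. By Theorem \ref{th:epoch}, Proposition \ref{prop:mesh}(a) and the Markov property, there is $k_0$ such that, from a clear configuration in $G_k$ with $k\ge k_0$, all epochs succeed with probability at least $1/2$. Proposition \ref{prop:criterion} then yields
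\begin{equation}\label{eq:positive}
\PP_x[T_\infty\le t_*]\ge1/2\qquad\text{for all clear }x\in G_k,\ k\ge k_0 .
\end{equation}
This already disproves the conjecture. We now enlarge the set of starting points. Let $\mathcal H$ be the set of configurations in which some particle is on $\Sigma_{k_0}$, or in which an outermost particle is on $\Sigma_k$ for some $k\ge k_0$.

\begin{proposition}\label{prop:H}
If $k_0$ is large enough, there is $p_0>0$ such that $\PP_x[T_\infty\le t_*+1]\ge p_0$ for all $x\in\mathcal H$.
\end{proposition}

\begin{proof}
Let particle $1$ be the particle on $\Sigma_k$ in the definition of $\mathcal H$. Let $t=r_k^2/(mK_k)\le1$, where the integer $m\le k_0$ is chosen below. For $j\ge2$, let $\xi_j$ be the exit time from $D$ of the Brownian motion that particle $j$ follows initially. Consider the event that, for all $j\ge2$, we have $\xi_j\le t$ and the first reset of particle $j$ targets particle $1$.

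The probability of this event is bounded below uniformly over $\mathcal H$. If particle $1$ is outermost, this follows from Proposition \ref{prop:mesh}(c), because $r_k^2/K_k$ decreases with $k$. If $k=k_0$, it follows from the boundedness of $D$.

Condition on this event and on the $\xi_j$. Let $\hat B^1$ be the initial Brownian motion of particle $1$. For $j\ge2$, let $\hat B^j$ follow $\hat B^1$ up to time $\xi_j$, and then the new Brownian motion of particle $j$. Each $\hat B^j$ is a Brownian motion started from $x_1$, where $u(x_1)=0$. We discard three events for each path.
\begin{itemize}
\item It leaves $\{0.7\le|x|/r_k\le0.8\}$ by time $t$. This has probability $o(1)$ as $k\to\infty$.
\item It meets a hole by time $t$, before leaving that set. By It\^o's formula for $u$, this has probability at most $t\sup V_\delta\le C_d/m$, the supremum being over that set.
\item It ends at a nonclear point of shell $k$. This has probability at most $1/k$.
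\end{itemize}
Choose $m$, and then $k_0$, so that these $3N$ events have total probability at most $1/2$. Outside them, exactly $N-1$ resets occur by time $t$, and $X_t=(\hat B^1_t,\dots,\hat B^N_t)$ is a clear configuration in $G_k$. We conclude with \eqref{eq:positive}.
\end{proof}

\subsection{Almost sure blowup}

It remains to show that the system cannot avoid $\mathcal H$ for long without blowing up. We use an observation familiar from proofs of non-extinction such as \cite{GK}: if $\phi\ge0$ vanishes on $\partial D$, then resets can only increase $\sum_i\phi(X^i)$.

\begin{proposition}\label{prop:hit}
Let $T_{\mathcal H}$ be the hitting time of $\mathcal H$. Then $\sup_{x\in D^N}\EE_x[T_{\mathcal H}\wedge T_\infty]<\infty$.
\end{proposition}

\begin{proof}
$(i)$ For $k\ge k_0$, let $A_k=\{x\in D:3r_k/8<|x|\le3r_k/4\}$. Let $E_k(x)\le r_k^2$ be the mean time that a Brownian motion started from $x$ spends in $A_k$ before hitting $\Sigma_k\cup\partial D$. We claim that
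\begin{equation}\label{eq:EH}
E_k\le M_kH_k\quad\text{on }D,\qquad M_k=2r_k^2\exp(C_d\ell_k^{16}).
\end{equation}
At the points of $A_k\cup\Sigma_{k+1}$ outside the cells, this follows from Proposition \ref{prop:mesh}(b).

Next, let $x\in A_k$ belong to a cell $B(z,R)$ whose hole has radius $a$. Let $q$ be the probability of reaching $\partial B(z,R)$ before the hole. The function $|x-z|^2-a^2$ is nonnegative on the annulus between them, vanishes on the boundary of the hole, and has Laplacian $2d$. So the mean exit time of the annulus is at most $qR^2$. Therefore $E_k(x)\le q(R^2+r_k^2)$, whereas $H_k(x)\ge q\exp(-C_d\ell_k^{16})$.

Inside $\Sigma_{k+1}$, the inequality follows from the strong Markov property on $\Sigma_{k+1}$. Outside $\Sigma_k$, we have $E_k=0$. This proves \eqref{eq:EH}.

$(ii)$ Let $\phi=M_kH_k-E_k$, which takes values in $[0,M_k]$, and set $\phi=0$ on $\partial D$. Until a particle hits $\Sigma_k$, the process
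\[
\sum_i\phi(X^i_t)-\int_0^t\sum_i\one_{A_k}(X^i_{t'})\,\dd t'
\]
is a martingale between resets and does not decrease at resets. Stop it at time $T_j\wedge j$ and let $j\to\infty$. We find that the mean time spent by the particles in $A_k$, before $T_\infty$ and before any of them hits $\Sigma_k$, is at most $NM_k$.

Apply this bound from the first time all particles are on or inside $\Sigma_k$. From then on, the first visit of a particle to $\Sigma_k$ is a visit of the system to $\mathcal H$. So the time before $T_{\mathcal H}\wedge T_\infty$ during which an outermost particle lies in $A_k$ has mean at most $NM_k$.

$(iii)$ The remaining region $A_*=\{x\in D:|x|>3r_{k_0}/4\}$ is a smooth bounded domain. Its mean Brownian exit time is at most a multiple of the distance to its boundary. By Hopf's lemma, it is thus at most $M_*H_{k_0}$ for some $M_*<\infty$. The argument of $(ii)$ shows that the mean time spent in $A_*$ before $T_{\mathcal H}\wedge T_\infty$ is at most $NM_*$. Altogether,
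\[
\EE_x[T_{\mathcal H}\wedge T_\infty]\le NM_*+N\sum_{k\ge k_0}M_k ,
\]
and the series converges because $\ell_k^{16}=o(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:hit}, there is $t'<\infty$ such that $\PP_x[T_{\mathcal H}\wedge T_\infty\le t']\ge1/2$ for all $x\in D^N$. Let $t''=t'+t_*+1$. Proposition \ref{prop:H} and the strong Markov property give $\PP_x[T_\infty\le t'']\ge p_0/2$ for all $x\in D^N$. By the Markov property, $\PP_x[T_\infty>jt'']\le(1-p_0/2)^j$ for every integer $j\ge0$.
\end{proof}

\appendix

\section{Asymptotics of finely perforated shells}\label{app}

This appendix shows that the holes of Section \ref{sec:domain} act as the rate $V$ when the meshes tend to zero. The statement for one particle is a form of the classical results of \cite{RT,PV,CM}.

Fix finitely many shells and keep only their holes. Set $V$, $V_\delta$ and $u$ to zero elsewhere, and regard all points outside these shells as clear. Let the meshes tend to zero along a sequence indexed by $n$, and write $V_n$ and $u_n$ for the functions in \eqref{eq:u}.

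The functions $V_n$ are uniformly bounded, and their average over a retained cube is the value of $V$ at its center. Hence $V_n\to V$ weakly-$*$ in $L^\infty$. On a cell, $u_n(x)=\mu R^2\chi(|x-z|/R)$ for a fixed function $\chi$ that is finite on $(0,1]$, and the integral of $|\nabla u_n|$ over the cell is at most $C_d\mu R^{d+1}$. Consequently,
\begin{equation}\label{eq:small}
\big|\{\text{nonclear points}\}\big|\to0,\qquad\int_{\R^d}|\nabla u_n|\,\dd x\to0 .
\end{equation}

\begin{proposition}\label{prop:app}
\begin{enumerate}
\item[(a)] Let $x_n\to x$ be clear points, let $W$ be a Brownian motion, and let $\xi_n$ be the first time $x_n+W$ meets a hole. Then $(W,\xi_n)$ converges in law to $(W,\xi)$, where $\xi\in(0,\infty]$ satisfies
\[
\PP[\xi>t\mid W]=\exp\Big(-\int_0^tV(x+W_s)\,\dd s\Big).
\]
\item[(b)] Start the Fleming--Viot system in the complement of the holes from converging clear configurations, and fix $T>0$. Then $\PP[T_\infty\le T]\to0$, and the system converges in law, in the Skorokhod space over $[0,T]$, to the soft system with rate $V$. At each fixed time, its configuration is clear with probability tending to one.
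\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Write $B^n=x_n+W$, $A^n_t=\int_0^tV_n(B^n_s)\,\dd s$ and $A_t=\int_0^tV(x+W_s)\,\dd s$. We first show that $A^n_t\to A_t$ in $L^2$. Let $f_n=V_n-V$. The functions $f_n\otimes f_n$ are bounded and tend to zero weakly-$*$. For $0<s<s'$, the density of $(B^n_s,B^n_{s'})$ converges in $L^1$. Hence $\EE[f_n(B^n_s)f_n(B^n_{s'})]\to0$, and $\int_0^tf_n(B^n_s)\,\dd s\to0$ in $L^2$. Since $V$ is bounded and almost everywhere continuous, the claim follows.

$(ii)$ Let $Z^n_t=1-u_n(B^n_{t\wedge\xi_n})\in[0,1]$. Then $Z^n_0\to1$, and \eqref{eq:small} gives $\EE|Z^n_t-\one_{\{t<\xi_n\}}|\to0$ for each $t>0$. By It\^o's formula,
\[
Z^n_te^{A^n_t}=Z^n_0+\int_0^te^{A^n_s}\big(Z^n_s-\one_{\{s<\xi_n\}}\big)V_n(B^n_s)\,\dd s-M^n_t,\qquad
M^n_t=\int_0^{t\wedge\xi_n}e^{A^n_s}\nabla u_n(B^n_s)\cdot\dd W_s .
\]
The Lebesgue integral tends to zero in $L^2$. The identity also shows that $M^n_t$ is bounded uniformly in $n$. For $0<t_0<t$, we use the Cauchy--Schwarz inequality and It\^o's isometry on $[0,t_0]$, and the bound on the Gaussian density on $[t_0,t]$. This gives
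\[
\EE\int_0^{t\wedge\xi_n}|\nabla u_n(B^n_s)|\,\dd s\le C'\sqrt{t_0}+t\,(2\pi t_0)^{-d/2}\int|\nabla u_n|\,\dd x ,
\]
with $C'$ independent of $n$ and $t_0$. By \eqref{eq:small}, the left-hand side tends to zero.

Thus $M^n_t$ is centered and asymptotically orthogonal to every square-integrable stochastic integral with bounded integrand. By martingale representation, $M^n_t\to0$ weakly in $L^2$. It follows that $\one_{\{t<\xi_n\}}\to e^{-A_t}$ weakly in $L^2$ for every $t>0$, which proves (a).

$(iii)$ Construct both systems by drawing, after each reset, $N$ new Brownian motions with their killing times, and a new uniform target. Apply (a) to each particle. The limiting killing times are independent and have no atoms in $[0,\infty)$. So the paths up to the first reset, the time of this reset, and the new configuration converge jointly in law, on the event that the reset occurs before $T$.

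The new configuration is clear with probability tending to one. Indeed, the killing time of particle $i$ is independent of the Brownian path of any other particle $j$. When that time exceeds $t_0$, the position of this path at that time has density at most $(2\pi t_0)^{-d/2}$. We apply \eqref{eq:small} and let $t_0\to0$.

By the strong Markov property and induction, the convergence extends to any fixed number $J$ of resets. The soft system has bounded rates, so the probability that it has $J$ resets by time $T$ tends to zero as $J\to\infty$. This proves that $\PP[T_\infty\le T]\to0$, as well as the convergence in law.

Finally, fix $t>0$. For large $J$, small $t_0$ and large $n$, with probability close to one, there are at most $J$ resets by time $t$ and none in $[t-t_0,t]$. The configuration at time $t$ is then given by the Brownian motions drawn at time $0$ or at one of these resets, run for a time at least $t_0$. The same density bound and \eqref{eq:small} show that it is clear with probability tending to one.
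\end{proof}

\end{document}
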